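\documentclass[11pt,a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\addtocounter{section}{-1}

\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\cU}{\mathcal U}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\by}{\mathbf y}
\newcommand{\capa}{\operatorname{cap}}

\title{\large\textbf{SOLIDIFICATION OF POROUS INTERFACES\\ WITHOUT RESONANCES}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the solidification theorem of Nitzschner and Sznitman, which states that Brownian motion is absorbed with high probability by a porous interface surrounding its starting point, uniformly over the shape of the interface. Hard and soft obstacles are treated together, under the original assumptions, and no resonance set is constructed. Instead, we bound the survival probability once on each scale, by the expected increment of a monotone function centered at the point of absorption. The sum of these bounds over the scales telescopes. This gives the theorem and the resulting capacity lower bound with a logarithmic rate. As a complement, we improve this rate to a power law.
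\end{abstract}

\section{Introduction}

A closed surface around a compact subset $A$ of $\R^d$, $d\ge3$, stops every Brownian path issued from $A$. Suppose that the surface is replaced by a perforated obstacle, of which one only knows that a path started on the surface is stopped within distance $\ve$ with probability at least $\eta$. One expects such an obstacle to become impenetrable as $\ve$ tends to zero. The solidification theorem of Nitzschner and Sznitman, Theorem 3.1 of \cite{NS}, asserts that this happens uniformly over the surfaces, although these may depend on $\ve$ and may have thin parts where the obstacle is hardly felt. The purpose of this article is to give an elementary proof of their theorem. It uses the strong Markov property, the positivity of the Dirichlet heat kernel of a box, and a telescoping sum.

\medskip
The set-up is that of \cite{NS}. Let $U_0$ be a bounded Borel subset of $\R^d$, let $U_1=\R^d\setminus U_0$, and let $S=\partial U_0$ be the interface between them. We write $Q(x,r)$ for the open sup-norm ball with center $x$ and radius $r$, and
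\begin{equation}\label{0.1}
\sigma_r(x)=|Q(x,r)\cap U_1|\,/\,|Q(x,r)|
\end{equation}
for the fraction of its volume occupied by $U_1$. For a non-empty compact set $A$ and an integer $\ell_*\ge0$, the sets that surround $A$ form the class
\begin{equation}\label{0.2}
\cU_{\ell_*,A}=\big\{U_0 \text{ bounded Borel};\ \sigma_{2^{-\ell}}(x)\le\tfrac12 \text{ for all } x\in A \text{ and all integers } \ell\ge\ell_*\big\}.
\end{equation}
Under $P_x$, the process $X$ is a Brownian motion started at $x$. We set $H_F=\inf\{t\ge0;\,X_t\in F\}$ for closed $F$, and $\tau_r=\inf\{t\ge0;\,|X_t-X_0|_\infty\ge r\}$. Given $\ve>0$ and $\eta\in(0,1)$, the hard and the soft \emph{porous interfaces} are respectively the elements of
\begin{align}
\cS_{U_0,\ve,\eta}&=\big\{\Sigma \text{ compact};\ P_z[H_\Sigma<\tau_\ve]\ge\eta \text{ for all } z\in S\big\},\label{0.3}\\
\cV_{U_0,\ve,\eta}&=\big\{V;\ E_z\big[e^{-\int_0^{\tau_\ve}V(X_s)\,ds}\big]\le1-\eta \text{ for all } z\in S\big\},\label{0.4}
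\end{align}
where $V$ ranges over the non-negative, locally bounded, measurable functions on $\R^d$. The solidification theorem states that for any $A$ and $\eta$,
\begin{align}
&\lim_{u\to0}\ \sup_{\ve\le u2^{-\ell_*}}\ \sup_{U_0\in\cU_{\ell_*,A}}\ \sup_{\Sigma\in\cS_{U_0,\ve,\eta}}\ \sup_{x\in A}\ P_x[H_\Sigma=\infty]=0,\label{0.5}\\
&\lim_{u\to0}\ \sup_{\ve\le u2^{-\ell_*}}\ \sup_{U_0\in\cU_{\ell_*,A}}\ \sup_{V\in\cV_{U_0,\ve,\eta}}\ \sup_{x\in A}\ E_x\big[e^{-\int_0^\infty V(X_s)\,ds}\big]=0\label{0.6}
\end{align}
(the first supremum is over both $\ve$ and $\ell_*$), and that $A=\{0\}$ is the worst case. We prove this in Theorem \ref{thm2.1}, where the quantities under the limits are bounded by
\begin{equation}\label{0.7}
\frac{c_1}{\eta^2\log(1/u)},\quad\text{with $c_1$ depending only on $d$.}
\end{equation}

An asymptotic lower bound on the Brownian capacity $\capa(\Sigma)$ by $\capa(A)$ follows, see Corollary \ref{cor2.3}. It is through this corollary alone that solidification enters the upper bounds on disconnection by random interlacements and by simple random walk in Section 4 of \cite{NS}. The coarse graining carried out there is a separate matter, which we do not revisit. Solidification has since been applied to the Gaussian free field in \cite{N}, and to more general strongly correlated fields in \cite{CMN}.

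\medskip
The obstruction to a direct proof is the following. Call $y$ \emph{balanced on scale $r$} when $\sigma_r(y)=\frac12$. Near such a point, if $r\ge\ve$, the path is absorbed within distance of order $r$ with probability at least a constant times $\eta$. On its way to infinity the path meets a balanced point on every dyadic scale between $\ve$ and $2^{-\ell_*}$. But these points lie in different places and are met in a random order. The corresponding opportunities for absorption can overlap in time, so one cannot simply multiply the probabilities of surviving them.

Nitzschner and Sznitman resolve this by finding a single point that is nearly balanced on many scales. They compare the densities on different scales and steer the path through successive level sets (Section 1 of \cite{NS}). An induction over families of stopping times then shows that the \emph{resonance set} of such points is rarely avoided (Section 2 of \cite{NS}), and they conclude by an iteration of Wiener type around a point of this set. The extensions to random walks among elliptic conductances in \cite{CN}, and on percolation clusters in \cite{CLN}, also go through resonance sets, and \cite{CMN} quotes \cite{NS} for the harmonic case. We know of no earlier proof of (\ref{0.5}) or (\ref{0.6}) that avoids this construction.

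\medskip
Here the scales are added rather than multiplied, so that their order and their overlaps play no role. Let $\zeta$ be the absorption time, $v(x)=P_x[\zeta=\infty]$ the survival probability, and $m(z,r)$ the supremum of $v$ over $Q(z,r)$. For $x\in A$, we show on each of the above scales $r$ separately that
\begin{equation}\label{0.8}
c\,\eta^2\,v(x)\le E_x\big[\zeta<\infty,\ m(X_\zeta,16r)-m(X_\zeta,r)\big].
\end{equation}
The left-hand side does not depend on $r$. On the right-hand side all boxes have the same center $X_\zeta$, so along a geometric sequence of ratio $16$ the sum telescopes and is at most $1$. This gives (\ref{0.7}).

We take two observations from \cite{NS}: the path visits a balanced point on each scale, and the obstacle is felt near such a point (Lemma 3.2 of \cite{NS}). Both are proved again below. The decay of $m$ from a box to a smaller one in the presence of an obstacle is the classical step behind Wiener's criterion and the growth lemmas of \cite{Landis}. The new point is to apply this step around $X_\zeta$, which leads to (\ref{0.8}).

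\medskip
Section 1 contains the two observations just mentioned. Section 2 completes the proof of the solidification theorem and derives the capacity bound. Section 3 is a complement, not needed for (\ref{0.5}) and (\ref{0.6}), in which a slightly longer argument replaces (\ref{0.7}) by a power of $u$.

Throughout, $d\ge3$. Constants $c,c_0,c_1,\dots$ are positive and depend on $d$ only, and the numbered ones keep their values. We write $E_x[B,Y]$ for $E_x[1_BY]$.

\section{Balanced points}

In this section we put hard and soft obstacles on the same footing, and establish the two properties (\ref{1.4}) and (\ref{1.5}) of balanced points. Each of them concerns a single scale.

\medskip
Fix a bounded Borel set $U_0$, as well as $\ve>0$ and $\eta\in(0,1)$. For a hard obstacle $\Sigma\in\cS_{U_0,\ve,\eta}$, we set $\zeta=H_\Sigma$. For a soft obstacle $V\in\cV_{U_0,\ve,\eta}$, we enlarge the probability space by an exponential variable $\xi$ of mean $1$, independent of $X$, and set $\zeta=\inf\{t\ge0;\,\int_0^tV(X_s)\,ds>\xi\}$. In the soft case, $P_x[\zeta\ge T\,|\,X]=e^{-\int_0^TV(X_s)\,ds}$ for any time $T\in[0,\infty]$ determined by $X$. Thus $P_x[\zeta=\infty]$ is the quantity to be bounded in both (\ref{0.5}) and (\ref{0.6}), and both (\ref{0.3}) and (\ref{0.4}) read
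\begin{equation}\label{1.1}
P_z[\zeta<\tau_\ve]\ge\eta,\quad\text{for all } z\in S.
\end{equation}
Let $(\cF_t)$ be the right-continuous filtration of $X$. By the strong Markov property of $X$, together with the lack of memory of $\xi$ in the soft case, for any $(\cF_t)$-stopping time $T$,
\begin{equation}\label{1.2}
\begin{array}{l}
\text{given $\cF_T$ and the event $\{T<\infty,\ T\le\zeta\}$, the pair $(X_{T+\cdot}\,,\zeta-T)$}\\
\text{has the law of $(X,\zeta)$ under $P_{X_T}$.}
\end{array}
\end{equation}

The set of points that are balanced on scale $r>0$ is
\begin{equation}\label{1.3}
F_r=\big\{y\in\R^d;\ \sigma_r(y)=\tfrac12\big\}.
\end{equation}
The function $\sigma_r$ is continuous, so $F_r$ is closed. Moreover, $\sigma_r=1$ outside a bounded set, and Brownian paths are a.s.\ unbounded. By the intermediate value theorem,
\begin{equation}\label{1.4}
\text{if $\sigma_r(x)\le\tfrac12$, then $H_{F_r}<\infty$, $P_x$-a.s.}
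\end{equation}
The next lemma and its proof are a variant of Lemma 3.2 of \cite{NS}.

\begin{lem}\label{lem1.1}
There is a constant $c_0\in(0,1)$ such that the following holds with $p=c_0\,\eta$. If $r\ge\ve$, $y\in F_r$, and $Q(y,r)\subseteq Q(w,R)$ with $R\le6r$, then
\begin{equation}\label{1.5}
P_w[\zeta<\tau_{3R}]\ge p.
\end{equation}
\end{lem}

\begin{proof}
The transition density at time $1$ of Brownian motion killed outside $Q(0,2)$ is continuous and positive on $Q(0,2)\times Q(0,2)$, hence at least $c$ on $Q(0,1)\times Q(0,1)$. Each of $U_0$ and $U_1$ fills half of $Q(y,r)$. By scaling and the Markov property at time $R^2$,
\[
P_w\big[X_{R^2}\in U_0\cap Q(y,r),\ X_{2R^2}\in U_1\cap Q(y,r),\ 2R^2<\tau_{2R}\big]\ge\big(cR^{-d}\cdot\tfrac12(2r)^d\big)^2\ge c_0.
\]
A continuous path that meets both $U_0$ and $U_1$ meets $S$, so $P_w[H_S<\tau_{2R}]\ge c_0$. On this last event, either $\zeta<H_S$, or else, by (\ref{1.1}) and (\ref{1.2}), with conditional probability at least $\eta$ the path is absorbed before it moves a distance $\ve\le R$ from $X_{H_S}$. Either outcome gives $\zeta<\tau_{3R}$, and (\ref{1.5}) follows.
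\end{proof}

\section{Solidification}

This section contains the main result, Theorem \ref{thm2.1}, which is Theorem 3.1 of \cite{NS} with an explicit rate. The key inequality (\ref{0.8}) appears in Lemma \ref{lem2.2}. We then deduce the capacity lower bound in Corollary \ref{cor2.3}.

\begin{thm}[Solidification]\label{thm2.1}
Let $A$ be a non-empty compact subset of $\R^d$, let $\eta,u\in(0,1)$, $\ell_*\ge0$, and $0<\ve\le u\,2^{-\ell_*}$. Then
\begin{align}
\sup_{U_0\in\cU_{\ell_*,A}}\ \sup_{\Sigma\in\cS_{U_0,\ve,\eta}}\ \sup_{x\in A}\ P_x[H_\Sigma=\infty]&\le\frac{c_1}{\eta^2\log(1/u)},\label{2.1}\\
\sup_{U_0\in\cU_{\ell_*,A}}\ \sup_{V\in\cV_{U_0,\ve,\eta}}\ \sup_{x\in A}\ E_x\big[e^{-\int_0^\infty V(X_s)\,ds}\big]&\le\frac{c_1}{\eta^2\log(1/u)}.\label{2.2}
\end{align}
In particular, (\ref{0.5}) and (\ref{0.6}) hold. Moreover, both left-hand sides are largest when $A=\{0\}$.
\end{thm}

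\begin{proof}
For the last claim, translate $U_0$ and the obstacle by $-x$. This moves the starting point $x\in A$ to the origin, sends $U_0$ into $\cU_{\ell_*,\{0\}}$, and preserves (\ref{0.3}), (\ref{0.4}) and the survival probability.

We prove (\ref{2.1}) and (\ref{2.2}) together. Fix $U_0\in\cU_{\ell_*,A}$ and an obstacle, and let $\zeta$ and $p$ be as in Section 1. Define
\begin{equation}\label{2.3}
v(x)=P_x[\zeta=\infty],\qquad m(z,r)=\sup_{Q(z,r)}v,\qquad D_r(z)=m(z,16r)-m(z,r)\ge0.
\end{equation}
Since the boxes are open, $m(\cdot,r)$ is lower semicontinuous, so $D_r$ is measurable.

\begin{lem}\label{lem2.2}
If $r\ge\ve$ and $\sigma_r(x)\le\frac12$, then
\begin{equation}\label{2.4}
p^2\,v(x)\le E_x[\zeta<\infty,\ D_r(X_\zeta)].
\end{equation}
\end{lem}

\begin{proof}
Let $y\in F_r$ and $z\in Q(y,3r)$. For any $w\in Q(z,r)$, we have $Q(y,r)\subseteq Q(w,5r)$, and $P_w$-a.s.\ $X_{\tau_{15r}}\in Q(z,16r)$. Hence, by (\ref{1.2}) and Lemma \ref{lem1.1} with $R=5r$,
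\[
v(w)=E_w[\tau_{15r}\le\zeta,\ v(X_{\tau_{15r}})]\le(1-p)\,m(z,16r).
\]
Taking the supremum over $w$, and noting that $y\in Q(z,16r)$, we obtain
\begin{equation}\label{2.5}
D_r(z)\ge p\,m(z,16r)\ge p\,v(y),\quad\text{for all } z\in Q(y,3r).
\end{equation}
By Lemma \ref{lem1.1} with $w=y$ and $R=r$, the path started at $y$ is absorbed at a point of $Q(y,3r)$ with probability at least $p$. So (\ref{2.5}) yields
\begin{equation}\label{2.6}
p^2\,v(y)\le E_y[\zeta<\infty,\ D_r(X_\zeta)],\quad\text{for all } y\in F_r.
\end{equation}
Finally, $H=H_{F_r}$ is $P_x$-a.s.\ finite by (\ref{1.4}), and $X_H\in F_r$. Using (\ref{1.2}), then (\ref{2.6}), and (\ref{1.2}) again, we find that
\[
p^2\,v(x)=E_x[H\le\zeta,\ p^2\,v(X_H)]\le E_x[H\le\zeta<\infty,\ D_r(X_\zeta)].
\]
As $D_r\ge0$, this proves (\ref{2.4}).
\end{proof}

To finish the proof of the theorem, let $x\in A$, let $n=1+\lfloor\log(1/u)/\log16\rfloor$, and set $r_j=16^{-j}\,2^{-\ell_*}$ for $0\le j<n$. Then $r_j\ge u\,2^{-\ell_*}\ge\ve$, and $\sigma_{r_j}(x)\le\frac12$ by (\ref{0.2}). Adding the $n$ inequalities (\ref{2.4}) gives
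\begin{equation}\label{2.7}
n\,p^2\,v(x)\le E_x\big[\zeta<\infty,\ m(X_\zeta,16r_0)-m(X_\zeta,r_{n-1})\big]\le1.
\end{equation}
This proves (\ref{2.1}) and (\ref{2.2}), with $c_1=c_0^{-2}\log16$.
\end{proof}

The passage to capacities is the same as in Corollary 3.4 of \cite{NS}. It relies on the following classical facts, see Chapters 2 and 3 of \cite{PS}. Let $g$ be the Green function of Brownian motion, which is symmetric. A compact set $K$ carries an equilibrium measure $e_K$, of total mass $\capa(K)$, which charges no polar set. The potential $\int g(x,y)\,e_K(dy)$ is everywhere at most $1$, and equals $P_x[H_K<\infty]$ for $x$ outside a polar set. Lastly, capacity is continuous along decreasing sequences of compact sets.

\begin{cor}[Capacity lower bound]\label{cor2.3}
For any compact set $A$ with $\capa(A)>0$, and any $\eta,u\in(0,1)$,
\begin{equation}\label{2.8}
1-\frac{c_1}{\eta^2\log(1/u)}\ \le\ \inf_{\ve\le u2^{-\ell_*}}\ \inf_{U_0\in\cU_{\ell_*,A}}\ \inf_{\Sigma\in\cS_{U_0,\ve,\eta}}\ \frac{\capa(\Sigma)}{\capa(A)}\ \le\ 1.
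\end{equation}
In particular, the middle term tends to $1$ as $u\to0$, uniformly in $A$.
\end{cor}

\begin{proof}
The facts just recalled give
\[
\capa(\Sigma)\ge\iint g(x,y)\,e_A(dx)\,e_\Sigma(dy)=\int P_x[H_\Sigma<\infty]\,e_A(dx),
\]
and the lower bound follows from (\ref{2.1}). For the upper bound, take both $U_0$ and $\Sigma$ equal to the closed $2^{-\ell_*}$-neighborhood of $A$ in sup-norm, take $\ve=u\,2^{-\ell_*}$, and let $\ell_*\to\infty$.
\end{proof}

\begin{remark}
The scales in (\ref{2.7}) need not be consecutive. If $\sigma_r(x)\le\frac12$ for $n$ radii $r\ge\ve$, any two of which differ by a factor of at least $16$, then the intervals $[r,16r)$ are disjoint. The increments $D_r(z)$ still add up to at most $1$, and again $v(x)\le1/(np^2)$. \hfill$\square$
\end{remark}

\section{A power law bound}

The proof of the solidification theorem is complete. In this section we show that the facts of Section 1 also give a polynomial rate. The idea is to record the balanced points already visited in a penalty function, and to show that each new point lowers a majorant of the survival probability by a fixed factor.

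\begin{thm}\label{thm3.1}
The left-hand sides of (\ref{2.1}) and (\ref{2.2}) are at most $u^{c_2\eta^2}$.
\end{thm}

\begin{proof}
We keep $\zeta$ and $p$, but now take $n=1+\lfloor\log(1/u)/\log32\rfloor$ and $r_j=32^{-j}\,2^{-\ell_*}\ge\ve$, for $j\in I=\{0,\dots,n-1\}$. A \emph{marking} of a set $J\subseteq I$ is a family $\by=(y_j)_{j\in J}$ with $y_j\in F_{r_j}$. With $\psi(s)=\min\{1,(4-s)_+\}$, we attach to a marking the quantities
\begin{equation}\label{3.1}
\Psi_\by(z)=\sum_{j\in J}\psi\Big(\frac{|z-y_j|_\infty}{r_j}\Big),\qquad
G_\by=\sup_{0\le t\le\zeta,\ t<\infty}e^{-\frac p2\Psi_\by(X_t)},\qquad
h_\by(w)=E_w[G_\by].
\end{equation}

\begin{lem}\label{lem3.2}
For any marking $\by$ and any $w\in\R^d$, one has $h_\by(w)\le6\,e^{-\frac p2\Psi_\by(w)}$.
\end{lem}

\begin{proof}
Let $\rho_1<\dots<\rho_K$ be the radii of the terms of $\Psi_\by$ that do not vanish at $w$. Set $T_0=0$ and $T_k=\tau_{20\rho_k}$ for $1\le k\le K$. Under $P_w$, the point $X_{T_{k-1}}$ is within distance $\rho_k$ of $w$, hence within distance $5\rho_k$ of $F_{\rho_k}$. By (\ref{1.2}) and Lemma \ref{lem1.1} with $R=6\rho_k$,
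\[
P_w[T_k\le\zeta]\le(1-p)\,P_w[T_{k-1}\le\zeta].
\]
Thus $N=\max\{k\le K;\ T_k\le\zeta\}$ satisfies $P_w[N\ge s]\le e^{-ps}$ for all $s\ge0$, and so $E_w[e^{pN/2}]\le2$.

We now compare $\Psi_\by(X_t)$ with $\Psi_\by(w)$, for $t\le\zeta$. The terms that vanish at $w$ cannot decrease. Those of radius $\rho_k$ with $k\le N+1$ decrease by at most $1$ each. If any terms remain, then $|X_t-w|_\infty\le20\rho_{N+1}$, and since $\psi$ is $1$-Lipschitz, they decrease in total by at most $20\sum_{i\ge1}32^{-i}<1$. Hence $\Psi_\by(X_t)\ge\Psi_\by(w)-N-2$. The lemma follows, because $2e^p\le6$.
\end{proof}

Returning to the theorem, let $\by$ be a marking of $J$, let $j\in I\setminus J$ and $y\in F_{r_j}$, and let $\by'$ be obtained from $\by$ by adding $y_j=y$. Then $G_{\by'}\le G_\by$. Under $P_y$, on the event $\{\zeta<\tau_{3r_j}\}$, the new term equals $1$ up to time $\zeta$, so that $G_{\by'}=e^{-p/2}G_\by$. This event has probability at least $p$ by Lemma \ref{lem1.1}. Moreover, $P_y$-a.s., $G_\by\ge e^{-\frac p2\Psi_\by(y)}\ge h_\by(y)/6$ by Lemma \ref{lem3.2}. Since $1-e^{-p/2}\ge p/4$, we conclude that
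\begin{equation}\label{3.2}
h_{\by'}(y)\le\theta\,h_\by(y),\quad\text{with }\theta=1-p^2/24.
\end{equation}

Set $v_J(w)=P_w[\zeta=\infty,\ H_{F_{r_j}}<\infty\text{ for all }j\in I\setminus J]$. We show by downward induction on $|J|$ that
\begin{equation}\label{3.3}
v_J\le\theta^{\,n-|J|}\,h_\by\ \text{ on $\R^d$, for every marking $\by$ of $J$.}
\end{equation}
This holds for $J=I$, because $\Psi_\by$ has compact support, so that $G_\by=1$ a.s.\ on $\{\zeta=\infty\}$. For $J\ne I$, let $F=\bigcup_{j\in I\setminus J}F_{r_j}$. If $y\in F$, say $y\in F_{r_j}$ with $j\in I\setminus J$, the induction hypothesis and (\ref{3.2}) give
\[
v_J(y)=v_{J\cup\{j\}}(y)\le\theta^{\,n-|J|-1}\,h_{\by'}(y)\le\theta^{\,n-|J|}\,h_\by(y).
\]
For a general $w$, we apply (\ref{1.2}) at $H=H_F$. Since the supremum in (\ref{3.1}) can only decrease when it is restricted to $t\ge H$, we get
\[
v_J(w)=E_w[H<\infty,\ H\le\zeta,\ v_J(X_H)],\qquad h_\by(w)\ge E_w[H<\infty,\ H\le\zeta,\ h_\by(X_H)].
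\]
The inequality therefore extends from $F$ to $\R^d$, and (\ref{3.3}) is proved.

For $J=\emptyset$ we have $h_\by=1$. By (\ref{0.2}) and (\ref{1.4}), it follows that for $x\in A$,
\[
P_x[\zeta=\infty]=v_\emptyset(x)\le\theta^n\le e^{-np^2/24}.
\]
This is the claim, with $c_2=c_0^2/(24\log32)$.
\end{proof}

\begin{remark}
The decay cannot be faster than a power of $u$. Take $A=\{0\}$, $\ell_*=0$, $\ve=u$, and $U_0=[-2,0]\times[-1,1]^{d-1}$, so that $\sigma_r(0)=\frac12$ for $r\le1$. Let $\Sigma=U_0-\delta\ve\,e_1$, with $e_1$ the first coordinate vector and $\delta\in(0,1)$. Every point of $S$ is at distance $\delta\ve$ from a vertex of a unit cube contained in $\Sigma$. By scaling and Poincar\'e's cone condition, $\Sigma\in\cS_{U_0,\ve,\eta}$ once $\delta$ is small enough, depending only on $d$ and $\eta$. Under $P_0$, the first coordinate of $X$ reaches $1$ before $-\delta\ve$ with probability at least $\delta\ve/2$. From there, by transience, the path avoids $[-3,0]\times[-1,1]^{d-1}$ forever with probability at least $c$. Hence $P_0[H_\Sigma=\infty]\ge c\,\delta u/2$. We have not tried to determine the best exponent. \hfill$\square$
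\end{remark}

\begin{thebibliography}{9}

\bibitem{CLN}
A.~Chiarini, Z.~Liu and M.~Nitzschner.
Solidification estimates for random walks on supercritical percolation clusters.
arXiv:2508.19929, 2025.

\bibitem{CMN}
A.~Chiarini, S.~Muirhead and M.~Nitzschner.
Minimal surfaces and disconnection in strongly correlated percolation models.
arXiv:2612.04062, 2026.

\bibitem{CN}
A.~Chiarini and M.~Nitzschner.
Disconnection and entropic repulsion for the harmonic crystal with random conductances.
\emph{Comm. Math. Phys.} 386, 2021. arXiv:2012.05230.

\bibitem{Landis}
E.~M.~Landis.
\emph{Second Order Equations of Elliptic and Parabolic Type}.
Translations of Mathematical Monographs 171, American Mathematical Society, 1998.

\bibitem{N}
M.~Nitzschner.
Disconnection by level sets of the discrete Gaussian free field and entropic repulsion.
\emph{Electron. J. Probab.} 23, 2018. arXiv:1802.02518.

\bibitem{NS}
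M.~Nitzschner and A.-S.~Sznitman.
Solidification of porous interfaces and disconnection.
\emph{J. Eur. Math. Soc.} 22(8), 2020. arXiv:1706.07229.

\bibitem{PS}
S.~C.~Port and C.~J.~Stone.
\emph{Brownian Motion and Classical Potential Theory}.
Academic Press, New York, 1978.

\end{thebibliography}

\end{document}
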